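# A short proof of Gogolev's blow-up theorem for partially hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogolev proved that a partially hyperbolic diffeomorphism or flow remains partially hyperbolic after blowing up a dominant Anosov submanifold near which the dynamics is a product. We give a one-page proof. The inequalities defining partial hyperbolicity are linear in the metric, so it suffices to add to the pulled-back metric a small multiple of any metric adapted to the collapsed projective spaces. The same argument then removes the product hypothesis and leads to a necessary and sufficient condition.

## 1. Introduction

### Setting

Let $M$ be a closed manifold. We treat diffeomorphisms and flows together, writing $f^t$ with $t\in\mathcal T$, where $\mathcal T=\mathbb Z$ or $\mathbb R$.

Let $0<\lambda<1<\mu$. The system is *partially hyperbolic with constants $\lambda,\mu$* if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and a Riemannian metric $g$ such that

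$$
\|Df^tv^s\|<\lambda^t<\|Df^tv^c\|<\mu^t<\|Df^tv^u\| \tag{1}
$$

for all $t\ge1$ and all unit vectors $v^\sigma\in E^\sigma$. Put

$$\rho=\min(\mu,\lambda^{-1}).$$

Gogolev [G] considers a closed invariant submanifold $N$ of codimension $k$ with three properties.

* **(A) Anosov.** Along $N$ we have $TN=E^s\oplus E^u$. For flows, $TN$ is the sum of $E^s\oplus E^u$ and the flow direction.
* **(D) Dominant.** There are positive constants $C,\lambda',\mu'$ with $\mu'/\lambda'<\rho$ such that $C^{-1}(\lambda')^t\le\|Df^tv\|\le C(\mu')^t$ for all $t\ge0$ and all unit vectors $v\in E^c|_N$.
* **(F) Locally fiberwise.** A neighborhood of $N$ is identified with $\mathbb D^k\times N$, where $\mathbb D^k\subset\mathbb R^k$ is the open unit ball. There the dynamics is locally $f^t(x,y)=(A^tx,f_N^ty)$, with $A^t$ linear and hyperbolic, and $E^s\oplus E^u$ is tangent to the fibers $\{x\}\times N$.

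In [G], condition (D) is stated with $C=1$, so our hypothesis includes his. For flows, (A) follows [GR]. The arXiv version of [G] prints the tangency in (F) for flows with the inclusion reversed. This is a misprint, since the flow direction lies in both $TN$ and $E^c$.

Let $\mathbb P$ be the space of lines in $\mathbb R^k$, and let

$$
\tilde{\mathbb D}^k=\{(x,\ell)\in\mathbb D^k\times\mathbb P:\ x\in\ell\}.
$$

The *blow-up* $\hat M$ is obtained by replacing $\mathbb D^k\times N$ with $\tilde{\mathbb D}^k\times N$. The smooth blow-down map $\pi:\hat M\to M$ is given there by $\pi(x,\ell,y)=(x,y)$, and is the identity elsewhere. The *exceptional set* $\Sigma=\pi^{-1}(N)=\mathbb P\times N$ has dense complement, which $\pi$ maps diffeomorphically onto $M\setminus N$.

The system lifts to a system $\hat f^t$ on $\hat M$ with $\pi\circ\hat f^t=f^t\circ\pi$. Near $\Sigma$ it is given by

$$\hat f^t(x,\ell,y)=(A^tx,A^t\ell,f_N^ty).$$

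**Theorem A** (Gogolev [G, Main Theorem]). *If $f^t$ is a partially hyperbolic diffeomorphism or flow and $N$ satisfies (A), (D) and (F), then $\hat f^t$ is partially hyperbolic, with the same constants $\lambda,\mu$.*

### Previous work

The only earlier proof I know is the original one [G, Section 5]. It constructs a family of warped metrics on $\tilde{\mathbb D}^k$ and cuts each passage near $\Sigma$ into five orbit segments. It bounds the shear between angular and radial directions uniformly over the family, and compares the center bundle with the horizontal one. Finally, it absorbs the constants lost at each passage by making return times long. The complex blow-up [G, Theorem 3.1] needs a second family of metrics.

Two extensions are stated without proof in [G]. One replaces the tangency in (F) by smoothness of $E^s$ and $E^u$. The other allows $f_N$ to be partially hyperbolic.

Gogolev and Rodriguez Hertz [GR] treat flows with a $C^1$ splitting and a local product form, without assuming (D). They obtain a partially hyperbolic flow on $\hat M$ after modifying the flow near $\Sigma$. Their proof uses the metrics and estimates of [G].

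### What is new

The main contribution is the proof of Theorem A in Section 2. It is self-contained, and it covers diffeomorphisms and flows, and real and complex blow-ups, at once. Its only derivative computation is for a projective linear map. It needs no warped metrics, orbit decompositions, shear estimates or return times.

Section 3 is not needed for Theorem A. It shows that the same idea proves a sharp result with no hypothesis on a neighborhood of $N$. Give the normal bundle $\nu=TM|_N/TN$ any Euclidean structure, and let $A_y^t:\nu_y\to\nu_{f^ty}$ be the map induced by $Df^t$. For an invertible linear map $B$, write $K(B)=\|B\|\,\|B^{-1}\|$.

**Theorem B.** *Let $f^t$ be a smooth diffeomorphism or flow, partially hyperbolic with constants $\lambda,\mu$. Let $N$ be a smooth closed invariant submanifold of codimension $k\ge1$ with $E^s\oplus E^u\subset TN$ along $N$. The lift of $f^t$ to the real blow-up of $M$ along $N$ is partially hyperbolic with constants $\lambda,\mu$ if and only if there are $C>0$ and $1\le\kappa<\rho$ such that*

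$$
K(A_y^t)\le C\kappa^{|t|}\qquad\text{for all } y\in N,\ t\in\mathcal T. \tag{2}
$$

Here the normal bundle may be nontrivial, the normal dynamics need not be linear or hyperbolic, and the splitting need only be continuous.

The tools are classical. Adding a small correction to a pulled-back metric is the usual way to show that blow-ups of Kähler manifolds are Kähler [V, §3.3]. The compactness argument in Step 3 is that of Finsler's lemma [F]. Step 2 combines the usual averaging construction of an adapted metric with a well-known projective estimate, which is also Claim 5.4 of [G]. Section 3 uses a linear graph transform, as in [HPS]. Each is proved where it is used.

## 2. Proof of Theorem A

We regard metrics as quadratic forms, so $g(v)=\|v\|^2$.

Let $V$ be the bundle over $\Sigma$ tangent to the projective spaces $\mathbb P\times\{y\}$. Since $\pi$ forgets the coordinate $\ell$, the kernel of $D\pi$ is $V$ over $\Sigma$. It is zero elsewhere.

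### Step 1. The splitting

Off $\Sigma$, let $\hat E^s$ and $\hat E^u$ be the pull-backs of $E^s$ and $E^u$. By (F), near $N$ the spaces $E^s(x,y)$ and $E^u(x,y)$ lie in $T_yN$. Assigning these same subspaces of $T_yN$ to $(x,\ell,y)$ extends $\hat E^s$ and $\hat E^u$ continuously over $\Sigma$. They are invariant off $\Sigma$, hence everywhere. At each point, $D\pi$ maps them isomorphically onto $E^s$ and $E^u$.

Let $P:TM\to E^s\oplus E^u$ be the projection along $E^c$, and put

$$
\hat E^c=\ker(P\circ D\pi)=(D\pi)^{-1}E^c .
$$

The map $P\circ D\pi$ intertwines $D\hat f^t$ with $Df^t$, and restricts to a fiberwise isomorphism $\hat E^s\oplus\hat E^u\to E^s\oplus E^u$. Its kernel is therefore a continuous invariant complement of $\hat E^s\oplus\hat E^u$. Thus

$$
T\hat M=\hat E^s\oplus\hat E^c\oplus\hat E^u,\qquad D\pi(\hat E^\sigma)\subset E^\sigma,\qquad V\subset\hat E^c. \tag{3}
$$

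### Step 2. A metric adapted to $V$

For $y\in N$, the projection $T_yM=\mathbb R^k\oplus T_yN\to\mathbb R^k$ kills $E^s\oplus E^u$, so it maps $E^c$ onto $\mathbb R^k$. It also intertwines $Df^t$ with $A^t$. Hence (D) gives $\|A^t\|=O((\mu')^t)$ and $\|A^{-t}\|=O((\lambda')^{-t})$ for $t\ge0$. In particular, (2) holds with $A_y^t=A^t$ and $\kappa=\mu'/\lambda'$.

Give $\mathbb P$, and hence $V$, its standard metric $|\cdot|$. In this metric, the curve of lines $\delta\mapsto[e+\delta w]$ has initial speed $\operatorname{dist}(w,[e])/|e|$. Every unit tangent vector arises from an orthonormal pair $e,w$. Its image under the projectivization of an invertible linear map $B$ has length

$$
\frac{\operatorname{dist}(Bw,[Be])}{|Be|}\le\frac{|Bw|}{|Be|}\le K(B). \tag{4}
$$

By (2) and (4), $|D\hat f^tv|\le C\kappa^{|t|}|v|$ for all $v\in V$ and $t\in\mathcal T$.

Fix $r$ with $\kappa<r<\rho$, and define

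$$
h(v)=\int_{\mathcal T}r^{-2|\theta|}\,|D\hat f^\theta v|^2\,d\theta,\qquad v\in V,
$$

where the integral is a sum if $\mathcal T=\mathbb Z$. It converges uniformly on unit vectors, so $h$ is a continuous metric on $V$. Replacing $v$ by $D\hat f^tv$ changes the weight to $r^{-2|\theta-t|}$, which is within a factor $r^{2|t|}$ of the original weight. Since $\lambda<r^{-1}$ and $r<\mu$, we get

$$
\lambda^{2t}h(v)<h(D\hat f^tv)<\mu^{2t}h(v)\qquad(0\ne v\in V,\ t>0). \tag{5}
$$

Extend $h$ in any way to a continuous Riemannian metric on $\hat M$, using a partition of unity.

### Step 3. Adding the two metrics

We claim that $\hat f^t$ satisfies (1) for the metric

$$
\hat g=\pi^*g+\varepsilon h
$$

whenever $\varepsilon>0$ is small enough. It suffices to check this for $t\in I=[1,2]\cap\mathcal T$, since every time $t\ge1$ is a sum of elements of $I$.

For a quadratic form $q$ on $T\hat M$, each of the four inequalities in (1) has the form

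$$
\Delta_q(v,t):=\pm\big(q(D\hat f^tv)-\tau^{2t}q(v)\big)>0\qquad(0\ne v\in\hat E^\sigma),
$$

where $(\sigma,\tau,\pm)$ is one of $(s,\lambda,-)$, $(c,\lambda,+)$, $(c,\mu,-)$, $(u,\mu,+)$. Fix one of these. Consider the continuous functions $a=\Delta_{\pi^*g}$ and $b=\Delta_h$ on the compact set

$$
S=\{(v,t):\ v\in\hat E^\sigma,\ h(v)=1,\ t\in I\}.
$$

There are two cases.

* If $D\pi v\ne0$, then $a(v,t)>0$. This is (1) for $f^t$, applied to $D\pi v\in E^\sigma$.
* If $D\pi v=0$, then $a(v,t)=0$ and $v\in V$. So $\sigma=c$ by (3), and $b(v,t)>0$ by (5).

Thus $a\ge0$ on $S$, and $a$ is bounded away from zero on the compact subset $\{b\le0\}$. Since $b$ is bounded,

$$
\Delta_{\hat g}=a+\varepsilon b>0\quad\text{on } S
$$

for all small $\varepsilon>0$. Choosing $\varepsilon$ small enough for all four inequalities proves the claim. These strict inequalities on compact sets persist when $\hat g$ is replaced by a sufficiently close smooth metric. ∎

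**Remark.** The proof does not use the hyperbolicity of $A$, and uses only first derivatives of $f^t$. It applies word for word when $\mathbb R^k$ is replaced by $\mathbb C^k$, $A^t$ is complex linear, and $\mathbb P=\mathbb CP^{k-1}$ carries the Fubini–Study metric. This proves the complex version [G, Theorem 3.1].

## 3. Proof of Theorem B

### The blow-up in general

As a set, $\hat M=(M\setminus N)\sqcup\Sigma$, where $\Sigma=\mathbb P(\nu)$ is the bundle of normal lines. Over a chart $(x,y)$ in which $N=\{x=0\}$, it is the manifold $\{(x,\ell,y):x\in\ell\}$.

In such charts, a smooth local diffeomorphism $F=(F_1,F_2)$ preserving $N$ satisfies

$$
F_1(x,y)=B(x,y)x,\qquad B(x,y)=\int_0^1\partial_xF_1(\theta x,y)\,d\theta .
$$

The matrix $B(x,y)$ is invertible for small $x$. So near $\Sigma$ the map $F$ has the smooth lift

$$
(x,\ell,y)\mapsto\big(B(x,y)x,\ B(x,y)\ell,\ F_2(x,y)\big).
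$$

The lift is unique by density and depends smoothly on parameters. Hence the smooth structure on $\hat M$ is well defined, and $f^t$ lifts to a smooth system $\hat f^t$. On $\mathbb P(\nu_y)$ it acts as the projectivization of $A_y^t$. As before, $\ker D\pi$ is zero off $\Sigma$, and over $\Sigma$ it is the bundle $V$ tangent to these projective spaces.

At points of $\Sigma$, the image of $D\pi$ contains $TN$, and hence $E^s\oplus E^u$. Therefore the equivariant bundle map

$$
\Pi=P\circ D\pi:\ T\hat M\to\pi^*(E^s\oplus E^u)
$$

is onto at every point. So $\ker\Pi=(D\pi)^{-1}E^c$ is a continuous invariant subbundle containing $V$.

### Condition (2) is sufficient

Put $\hat E^c=\ker\Pi$. The construction of $h$ in Step 2 uses only (2) and (4), so it applies with $A_y^t$ in place of $A^t$. The two cases $\sigma=c$ of Step 3 then give a metric $\hat g$ on $\hat E^c$ satisfying both center inequalities in (1). It remains to construct $\hat E^s$ and $\hat E^u$.

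For $\sigma\in\{s,u\}$, let $\mathcal L^\sigma$ be the set of continuous families of linear maps

$$
L_p:E^\sigma_{\pi(p)}\to T_p\hat M\quad(p\in\hat M),\qquad \Pi\circ L_p=\mathrm{id}.
$$

This set is nonempty, since we can invert $\Pi$ on any continuous complement of its kernel. The difference of two elements takes values in $\hat E^c$. So $\mathcal L^\sigma$ is a complete metric space for the distance $\sup_p\|L_p-L'_p\|$, computed with $g$ on $E^\sigma$ and $\hat g$ on $\hat E^c$.

The group $\mathcal T$ acts on $\mathcal L^\sigma$ by

$$
(\Gamma^tL)_{\hat f^tp}=D\hat f^t\circ L_p\circ Df^{-t}.
$$

On $\mathcal L^u$, the Lipschitz constant of $\Gamma^1$ is at most

$$
\max\|D\hat f^1|_{\hat E^c}\|\cdot\max\|Df^{-1}|_{E^u}\|<\mu\cdot\mu^{-1}=1.
$$

On $\mathcal L^s$, the Lipschitz constant of $\Gamma^{-1}$ is at most

$$
\max\|D\hat f^{-1}|_{\hat E^c}\|\cdot\max\|Df^{1}|_{E^s}\|<\lambda^{-1}\cdot\lambda=1.
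$$

Let $L^u$ and $L^s$ be the unique fixed points of these contractions. Every $\Gamma^t$ commutes with the contractions, so it fixes $L^u$ and $L^s$. That is,

$$
D\hat f^t\circ L^\sigma=L^\sigma\circ Df^t\qquad(t\in\mathcal T). \tag{6}
$$

The images $\hat E^\sigma$ of $L^\sigma$ are therefore continuous invariant subbundles. Since $\Pi L^\sigma=\mathrm{id}$, we have $T\hat M=\hat E^s\oplus\hat E^c\oplus\hat E^u$.

Make the three summands orthogonal, use $\hat g$ on $\hat E^c$, and declare $L^s$ and $L^u$ to be isometries. By (6), the stable and unstable inequalities in (1) are inherited from $f^t$. Finally, smooth the metric as in Step 3.

### Condition (2) is necessary

Suppose that $\hat f^t$ satisfies (1) for some splitting $\hat E^s\oplus\hat E^c\oplus\hat E^u$. By compactness, the inequalities (1) at $t=1$ hold with a uniform margin. So the bundles of any system satisfying (1) are characterized by the following bounds as $n\to+\infty$:

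$$
\begin{aligned}
v\in E^s&\iff\|Df^nv\|=O(\lambda^n),\\
v\in E^u&\iff\|Df^{-n}v\|=O(\mu^{-n}),\\
v\in E^c&\iff\|Df^nv\|=O(\mu^n)\ \text{ and }\ \|Df^{-n}v\|=O(\lambda^{-n}).
\end{aligned}
$$

The map $D\pi$ is bounded and equivariant, so it preserves these bounds. Thus $D\pi(\hat E^\sigma)\subset E^\sigma$ for each $\sigma$. Off $\Sigma$, where $D\pi$ is invertible, all three inclusions are equalities. The continuous bundles $\hat E^c$ and $\ker\Pi$ then agree on a dense set, and hence everywhere. In particular, $V\subset\hat E^c$.

Using the uniform margin again, we obtain $C>0$ and $\lambda<\lambda_1<1<\mu_1<\mu$ such that

$$
C^{-1}\lambda_1^t\le|D\hat f^tv|\le C\mu_1^t\qquad(v\in V,\ |v|=1,\ t\ge0). \tag{7}
$$

If $k=1$, then $K(A_y^t)=1$ and (2) is trivial. If $k\ge2$, apply (4) to $B=A_y^t$, taking $e,w$ to be orthonormal singular vectors for its smallest and largest singular values. Then $Bw\perp Be$, so the length in (4) equals $K(B)$. Exchanging $e$ and $w$ gives length $K(B)^{-1}$. By (7),

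$$
K(A_y^t)\le C\kappa^t\quad(t\ge0),\qquad\text{where }\kappa=\min(\mu_1,\lambda_1^{-1})<\rho.
$$

Negative times follow from $K(B^{-1})=K(B)$. This proves (2). ∎
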